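# The maximal entropy exclusion process in every dimension: hydrodynamic limit and large deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the *Maximal Entropy Simple Symmetric Exclusion Process* (MESSEP) on the discrete torus of side $L$ in dimension $d\ge1$, at density $\alpha\in(0,1)$. For $d\ge2$, no formula is known for its transition probabilities or its invariant measure.

We prove that, on the scale of $L^{d+1}$ steps, the empirical density has a deterministic limit for every initial profile. This limit is the unique density minimizing a convex action, whose Euler–Lagrange system reduces to a complex Burgers equation when $d=1$. Deviations from it satisfy a large deviation principle at speed $L^{d+1}$. The limit flattens uniformly in the initial profile. Macroscopic equilibrium is thus reached after order $L^{d+1}$ steps, the smallest order possible.

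Two arguments replace the exact diagonalization available on the ring. An inequality for stable polynomials glues path ensembles that only share their one-site densities. A local modification of two superposed copies of the system rules out phase coexistence.

## 1 Introduction

Among the Markov chains that follow the edges of a finite connected graph, exactly one has the largest entropy rate. It is the *Maximal Entropy Random Walk* (MERW) [BDLW09]. Let $A$ be the adjacency matrix, $r$ its spectral radius, and $\psi$ the positive eigenvector with $\sum\psi^2=1$. The MERW has invariant law $\psi^2$, entropy rate $\log r$, and kernel
$$P(\xi,\eta)=A(\xi,\eta)\frac{\psi(\eta)}{r\,\psi(\xi)}.\tag{1.1}$$
Duda [Dud12] proposed applying this rule to many particles. On the configuration graph of particles subject to exclusion, it defines the MESSEP.

Offret [Off26] obtained the hydrodynamic limit of the MESSEP on a ring, where the eigenfunctions are Schur polynomials. In dimension $d\ge2$, the matrix $-A$ is the Hamiltonian of hard-core lattice bosons, for which no exact solution is known. Each transition probability then depends on the whole configuration through an unknown function. The usual entropy methods [KL99] start from explicit rates and invariant measures, and do not apply. We prove the hydrodynamic limit in every dimension.

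### 1.1 Overview of the main results and ideas

We consider $N\sim\alpha L^d$ particles on $(\mathbb Z/L\mathbb Z)^d$. At each step, one particle jumps to a vacant neighbouring site.

**1.** Section 2 introduces the function that governs the macroscopic behaviour. Give weight $e^{a\cdot u}$ to a jump along the unit vector $u$, where $a\in\mathbb R^d$. At density $\rho$, the spectral radius of the weighted adjacency matrix is asymptotic to $L^d\Lambda(\rho,a)$. Our first result (Theorem 2.3) is that $\Lambda$ is *strictly* concave in $\rho$, for every $a$ and $d$. In other words, two phases with different densities never coexist.

**2.** Section 3 states the main result. Set
$$\mathcal L(\rho,j)=\sup_{a\in\mathbb R^d}\big(a\cdot j-\Lambda(\rho,a)\big).\tag{1.2}$$
Here is a short version of Theorem 3.2.

**Theorem 1.1.** *Assume that the initial configurations converge to a measurable profile $\rho_0$ with values in $[0,1]$. Then the empirical density after $\Lambda(\alpha,0)L^{d+1}t$ steps converges in probability to $\rho(t,\cdot)$, where $\rho$ is the unique density for which some current $j$ minimizes*
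$$\int_0^\infty\!\!\int\big(\mathcal L(\rho,j)+\Lambda(\alpha,0)\big)\,dx\,dt\quad\text{subject to}\quad\partial_t\rho+\operatorname{div}j=0,\quad\rho(0,\cdot)=\rho_0 .$$

Empty and saturated regions are allowed. The same action gives the large deviations (Theorem 3.3), and the limit converges to $\alpha$ uniformly in $\rho_0$ (Theorem 3.4).

Where $\Lambda$ is differentiable, the optimality conditions (Proposition 3.5) read
$$\partial_t\rho+\operatorname{div}\nabla_a\Lambda(\rho,\nabla\theta)=0,\qquad\partial_t\theta+\partial_\rho\Lambda(\rho,\nabla\theta)=\text{const},\qquad\nabla\theta\xrightarrow[t\to\infty]{}0.\tag{1.3}$$
The condition at infinity makes the current a nonlocal functional of the density. For $d=1$ one has $\Lambda=\frac2\pi\sin(\pi\rho)\cosh a$. The function $\zeta=\pi\rho+i\partial_x\theta$ then solves $\partial_t\zeta+2i\,\partial_x\cos\zeta=0$, which is the Burgers equation of [Off26] in other variables.

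**3.** Sections 4 and 5 contain the proofs. The MESSEP is a uniform measure on paths, weighted at the final time by $\psi$. The difficulty is to bound path counts from below. We cut time into slabs and choose a path ensemble in each. Lemma 2.6 shows that the ensembles can be concatenated, at a cost of $\log2$ per site and per cut, as soon as their *expected* occupation numbers agree. Matching configurations is not necessary.

For strict concavity, we superpose two copies of the system. Coexistence would force their difference to contain a positive density of strands crossing a thick slab. Two such strands can be reconnected at any height, at a bounded cost. This would produce more arcs than the top of the slab can hold.

### 1.2 Related results and perspectives

**1.** On the ring, the process appears in Spohn's work on vicinal surfaces [Spo99]. Its hydrodynamic equation was conjectured in [ZDS25], in agreement with [Aba06], and proved in [Off26]. See [GLT23] for the low-density regime and [BT25] for cutoff. The results of [Off26, GLT23, BT25] rely on determinantal formulas. We know of no earlier hydrodynamic limit for $d\ge2$.

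**2.** Variational principles for path ensembles go back to the planar dimer model [CKP01]. The closest work is that of Chandgotia, Sheffield and Wolfram [CSW23] on three-dimensional dimers. They prove a large deviation principle by patching tilings, and strict concavity of the entropy by swapping paths between two samples, an idea related to the cluster swapping of [She05]. Our proof of Theorem 2.3 adapts their swapping idea. It works in finite volume, and Lemma 2.6 takes the place of patching.

**3.** Lemma 2.6 is a form of the capacity inequalities of Gurvits [Gur08], Anari and Oveis Gharan [AO17], and Straszak and Vishnoi [SV17]. That exclusion dynamics preserve stability is known, see [BBL09, Pur18]. Jiang [Jia26] and Wei [Wei26] recently showed that the spectral radius of the configuration graph is concave in $N$. We include short proofs of these facts. Concavity alone does not identify the limit, since it allows $\Lambda$ to have affine pieces.

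**4.** Several questions remain open here. We do not prove that $\Lambda$ is differentiable, nor that the optimal current is unique. The limit is therefore characterized variationally, with (1.3) as a sufficient condition. We obtain no rate in Theorem 3.4 and no estimate on the spectral gap.

## 2 Model and preliminary results

The proofs for this section are given in Section 4.

### 2.1 The MESSEP on the torus

Let $L\ge3$, $\mathbb T_L=(\mathbb Z/L\mathbb Z)^d$ and $V=L^d$. A configuration is a subset $\xi\subset\mathbb T_L$, identified with its indicator function. The configurations with $|\xi|=N$ form the set $\mathcal C_{L,N}$. A *jump* moves one particle from $x$ to a vacant site $x+u$, where $u\in\{\pm e_1,\dots,\pm e_d\}$.

Set $A_a(\xi,\eta)=e^{a\cdot u}$ if $\eta$ is obtained from $\xi$ by a jump along $u$, and $A_a(\xi,\eta)=0$ otherwise. Let $r_{L,N}(a)$ be the spectral radius of $A_a$ on $\mathcal C_{L,N}$. We write $A=A_0$ and $r=r_{L,N}(0)$. The normalized positive eigenvector $\psi$ of $A$ is unique, hence translation invariant.

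**Definition 2.1.** The MESSEP $(\Xi(n))_{n\ge0}$ is the chain (1.1) on $\mathcal C_{L,N}$. Its continuous-time version is $\Xi_s=\Xi(\mathcal N_s)$, where $\mathcal N$ is an independent Poisson process of rate $r$.

A *path* $\omega=(\omega_s)_{0\le s\le\tau}$ consists of an initial configuration, a finite sequence of jumps, and their ordered times. Let $W^\tau$ be the product of counting measure on the first two items and Lebesgue measure on the times. The paths from $\xi$ to $\eta$ have mass $e^{\tau A}(\xi,\eta)$. Write $W^\tau_\xi$ for the restriction to paths starting at $\xi$. The law of $(\Xi_s)_{s\le\tau}$ started at $\xi$ is
$$e^{-r\tau}\,\frac{\psi(\omega_\tau)}{\psi(\xi)}\,W^\tau_\xi(d\omega).\tag{2.1}$$
For a probability measure $Q$ on paths, set $\operatorname{Ent}(Q)=-\mathbb E_Q\log(dQ/dW^\tau)$. This functional is concave.

### 2.2 Pressure and Lagrangian

Let $|\omega|$ be the number of particles of a path, and $D(\omega)\in\mathbb Z^d$ the sum of its jump vectors. Set
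$$Z^\tau_L(\mu,a)=\int e^{\tau\mu|\omega|+a\cdot D(\omega)}\,W^\tau(d\omega).$$

**Proposition 2.2.** *For all $\tau>0$, $\mu\in\mathbb R$, $a\in\mathbb R^d$ and $\rho\in[0,1]$, the limits*
$$F_\tau(\mu,a)=\lim_{L\to\infty}\frac{\log Z_L^\tau(\mu,a)}V,\qquad\Lambda(\rho,a)=\lim_{L\to\infty,\ N/V\to\rho}\frac{r_{L,N}(a)}V$$
*exist. The function $\Lambda$ is continuous and concave in $\rho$, convex and even in $a$, and*
$$2\rho(1-\rho)\sum_i\cosh a_i\le\Lambda(\rho,a)\le2\min(\rho,1-\rho)\sum_i\cosh a_i.\tag{2.2}$$
*The pressure $F(\mu,a)=\max_\rho(\mu\rho+\Lambda(\rho,a))$ is convex and satisfies*
$$\tau F\le F_\tau\le\tau F+\log2.\tag{2.3}$$

**Theorem 2.3.** *For all $d\ge1$ and $a\in\mathbb R^d$, the function $\mu\mapsto F(\mu,a)$ is differentiable. Equivalently, $\rho\mapsto\Lambda(\rho,a)$ is strictly concave on $[0,1]$.*

The Lagrangian (1.2), extended by $+\infty$ for $\rho\notin[0,1]$, is the Legendre transform of $F$. It is thus convex and lower semicontinuous. By (2.2), it is superlinear in $j$, and it is finite and continuous on $(0,1)\times\mathbb R^d$. Since $\Lambda$ is convex and even in $a$, one has $\mathcal L(\rho,j)\ge\mathcal L(\rho,0)=-\Lambda(\rho,0)$.

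**Corollary 2.4.** *If $\mathcal L$ is finite and affine on the segment from $(\rho,j)$ to $(\rho',j')$, then $\rho=\rho'$.*

### 2.3 Stable kernels, gluing and cutting

Let $K$ be a nonnegative matrix with rows indexed by the subsets of $E$ and columns by the subsets of $E'$. Each of $E,E'$ is either $\mathbb T_L$ or empty, so that vectors are included. We call $K$ *stable* if the polynomial
$$G_K(z,w)=\sum_{\xi,\eta}K(\xi,\eta)\prod_{x\in\xi}z_x\prod_{y\in E'\setminus\eta}w_y$$
is zero, or has no zero with all variables in the open upper half-plane.

**Lemma 2.5.** *Products of stable matrices are stable. The vectors $\mathbf 1$, $\delta_\xi$ and $\psi$ are stable. If $\mu(s,x)$ is continuous in $s$, then so is the matrix*
$$K(\xi,\eta)=\int_{\{\omega_0=\xi,\ \omega_\tau=\eta\}}e^{\Phi(\omega)}\,W^\tau(d\omega),\qquad\Phi(\omega)=\int_0^\tau\sum_x\mu(s,x)\omega_s(x)\,ds+a\cdot D(\omega).\tag{2.4}$$

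For a probability $q$ on the entries of $K$, set $H(q;K)=\sum q\log(K/q)$. If $K$ is given by (2.4) and $q$ is the law of $(\omega_0,\omega_\tau)$ under $Q$, Jensen's inequality gives
$$H(q;K)\ge\operatorname{Ent}(Q)+\mathbb E_Q\Phi.\tag{2.5}$$

**Lemma 2.6 (gluing).** *Let $K_0$ be a row vector, $K_1,\dots,K_{n-1}$ square matrices and $K_n$ a column vector, all stable. Let $q_k$ be a probability on the entries of $K_k$. Assume that, for each $k<n$ and each site $x$, the probability that $x$ belongs to the column index under $q_k$ equals the probability that it belongs to the row index under $q_{k+1}$. Then*
$$\log(K_0K_1\cdots K_n)\ge\sum_{k=0}^nH(q_k;K_k)-nV\log2 .$$

The next lemma localizes a slab of fixed thickness. Given fields $\mu(s,x)$ and $a(s,x,u)$, assign to a path the weight $\exp\big(\int\sum_x\mu\,\omega_s\,ds+\sum_{\text{jumps}}a\big)$. Let $Z$ be the integral of this weight against $W^\tau$.

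**Lemma 2.7 (cutting).** *Assume that the fields are bounded by $M$. Let $Z'$ be the contribution to $Z$ of the paths that avoid a given set of $b$ bonds. Then $Z'\le Z\le e^{Cb}Z'$, where $C$ depends only on $\tau,M,d$.*

## 3 Hydrodynamic limit: main results

The proofs for this section are given in Section 5.

### 3.1 Preliminaries

Let $\mathbb T=(\mathbb R/\mathbb Z)^d$. Let $\mathcal M$ and $\mathcal X$ be the sets of measurable functions with values in $[0,1]$ on $\mathbb T$ and on $[0,\infty)\times\mathbb T$, respectively. Both carry the weak topology defined by the pairing $\langle\cdot,\cdot\rangle$ with compactly supported continuous functions. They are compact and metrizable. We fix a metric $\operatorname{dist}$ on $\mathcal M$, and write $\mathcal M_\alpha$ for the profiles of mass $\alpha$.

The profile $\rho[\xi]\in\mathcal M$ of a configuration equals $\xi(x)$ on the cube $(x+[0,1)^d)/L$. We assume that the initial configuration $\xi_L\in\mathcal C_{L,N}$ satisfies
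$$N/V\to\alpha\in(0,1),\qquad\rho[\xi_L]\to\rho_0\in\mathcal M_\alpha.\tag{3.1}$$
The limit $L\to\infty$ may be taken along any subsequence.

Fix a supergradient $c_\alpha$ of $\Lambda(\cdot,0)$ at $\alpha$, and set
$$\mathcal L_\alpha(\rho,j)=\mathcal L(\rho,j)+\Lambda(\alpha,0)+c_\alpha(\rho-\alpha),\qquad g(\rho)=\mathcal L_\alpha(\rho,0).$$
Then $\mathcal L_\alpha(\rho,j)\ge g(\rho)\ge0$. The function $g$ is continuous on $[0,1]$, and by Theorem 2.3 it vanishes only at $\alpha$.

A *trajectory from $\rho_0$* is a pair $(\rho,j)$, with $\rho\in\mathcal X$ and $j$ locally integrable, such that
$$\langle\theta(0,\cdot),\rho_0\rangle+\iint(\rho\,\partial_t\theta+j\cdot\nabla\theta)\,dx\,dt=0\tag{3.2}$$
for all compactly supported $\theta$ of class $C^1$. We always take the version of $t\mapsto\rho(t)\in\mathcal M_\alpha$ that is continuous. Define
$$I_{\rho_0}(\rho)=\inf_j\int_0^\infty\!\!\int_{\mathbb T}\mathcal L_\alpha(\rho,j)\,dx\,dt,\qquad S(\rho_0)=\inf_{\rho\in\mathcal X}I_{\rho_0}(\rho),$$
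where the first infimum is over the $j$ such that $(\rho,j)$ is a trajectory from $\rho_0$. The term containing $c_\alpha$ has zero spatial integral, so this is the action of Theorem 1.1.

**Lemma 3.1.** *The functional $I_{\rho_0}$ is convex and lower semicontinuous on $\mathcal X$. On the set where it is finite, it is strictly convex and the infimum over $j$ is attained.*

### 3.2 Hydrodynamic limit, large deviations and relaxation

**Theorem 3.2.** *Let $d\ge1$ and assume (3.1). Then $S(\rho_0)<\infty$, and $I_{\rho_0}$ has a unique minimizer $\rho$. For all $T>0$,*
$$\sup_{t\le T}\operatorname{dist}\Big(\rho\big[\Xi(\lfloor\Lambda(\alpha,0)L^{d+1}t\rfloor)\big],\ \rho(t)\Big)\longrightarrow0\quad\text{in probability}.$$
*The same holds for $\rho_L(t)=\rho[\Xi_{Lt}]$.*

**Theorem 3.3.** *Assume (3.1).*

1. *The process $\rho_L$ satisfies a large deviation principle in $\mathcal X$, with speed $L^{d+1}$ and rate function $I_{\rho_0}-S(\rho_0)$.*
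2. *One has $L^{-d-1}\log\psi(\xi_L)\to-S(\rho_0)$, and $S$ is continuous on $\mathcal M_\alpha$.*

There are at most $2^V$ configurations. Point 2 therefore implies that, under the invariant law $\psi^2$, the profile satisfies a large deviation principle with speed $L^{d+1}$ and rate function $2S$ on $\mathcal M_\alpha$.

**Theorem 3.4.** *The limit in Theorem 3.2 satisfies $\sup_{\rho_0\in\mathcal M_\alpha}\operatorname{dist}(\rho(t),\alpha)\to0$ as $t\to\infty$. Consequently, for every $\varepsilon>0$ and all sufficiently large $t$,*
$$\lim_{L\to\infty}\ \max_{\xi\in\mathcal C_{L,N}}\mathbb P_\xi\Big(\operatorname{dist}\big(\rho[\Xi(\lfloor L^{d+1}t\rfloor)],\alpha\big)>\varepsilon\Big)=0 .$$

One step changes the pairing of the profile with a Lipschitz function by $O(L^{-d-1})$. No chain on this graph can therefore flatten a profile in $o(L^{d+1})$ steps. The usual symmetric exclusion process needs order $L^{d+2}$.

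**Proposition 3.5.** *Let $(\rho,j)$ be a trajectory from $\rho_0$. Assume that there is $\theta\in C^1([0,\infty)\times\mathbb T)$ such that $(\partial_t\theta,\nabla\theta)$ is a subgradient of $\mathcal L_\alpha$ at $(\rho,j)$ almost everywhere, and $\|\nabla\theta(t)\|_\infty\to0$. Then $\rho$ is the hydrodynamic limit.*

Where $\Lambda$ is differentiable and $0<\rho<1$, these conditions are (1.3).

### 3.3 Sketch of the proof and key lemmas

The theorems follow from Lemma 3.1 and the computation of the Laplace transform.

**Proposition 3.6.** *Assume (3.1). For every $\mu\in C_c([0,\infty)\times\mathbb T)$, set*
$$\mathcal Z_L(\mu)=\psi(\xi_L)\,\mathbb E_{\xi_L}\big[e^{L^{d+1}\langle\mu,\rho_L\rangle}\big].$$
*Then $L^{-d-1}\log\mathcal Z_L(\mu)$ converges to the finite limit $\Gamma(\mu)=\max_{\rho\in\mathcal X}\big(\langle\mu,\rho\rangle-I_{\rho_0}(\rho)\big)$.*

The upper bound uses (2.3) and convex duality. For the lower bound, we follow a smoothed trajectory through slabs of thickness $\tau$ and glue them by Lemma 2.6. Two lemmas supply the pieces.

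The first provides an optimal ensemble in each slab, with prescribed means. For $J:\mathbb T_L\to\mathbb R^d$, write $\operatorname{div}J(x)=\sum_i(J_i(x)-J_i(x-e_i))$.

**Lemma 3.7.** *Fix $\tau\ge1$, a sequence $\varepsilon_L\to0$, and a set $\mathcal K$ of continuous maps $(\mu,\rho,j):\mathbb T\to\mathbb R\times(0,1)\times\mathbb R^d$ that is compact for uniform convergence. Let $(\mu,\rho,j)\in\mathcal K$, and assume that, for all $s$ and $x$,*
$$|\mu_L(s,x)-\mu(x/L)|+|m(x)-\rho(x/L)|+|J(x)-\tau j(x/L)|\le\varepsilon_L .$$
*For $L$ large there is a probability $Q$ on paths of duration $\tau$ such that $\mathbb E_Q\,\omega_0=m$, $\mathbb E_Q\,\omega_\tau=m-\operatorname{div}J$, and*
$$\operatorname{Ent}(Q)+\mathbb E_Q\int_0^\tau\sum_x\mu_L\,\omega_s\,ds\ \ge\ \tau V\int_{\mathbb T}\big(\mu\rho-\mathcal L(\rho,j)\big)\,dx-o(V).$$
*The error is uniform over $\mathcal K$.*

The second erases the microscopic structure of $\xi_L$, through a random translation.

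**Lemma 3.8.** *For all $\varepsilon\in(0,1]$, all configurations $\xi$, and all $v\in\mathbb Z^d$ with $\|v\|_\infty\le L/2$,*
$$e^{\varepsilon LA}(\xi,\xi+v)\ge(\varepsilon/d)^{\|v\|_1V}.$$

## 4 Proofs of the results in Section 2

### 4.1 Proofs of Lemmas 2.5, 2.6 and 2.7

We use the standard closure properties of the class of polynomials that are stable or zero [Wag11, Lemma 2.4]. This class is closed under products, identification of variables, differentiation, specialization of a variable to a real value, and limits of bounded degree.

**Proof of Lemma 2.5.** Write a multi-affine polynomial as $G=G_0+G_1z+G_2w+G_3zw$, where the $G_i$ depend on the other variables. Call $G_1+G_2$ its *contraction* in $(z,w)$. It is obtained by setting $w=z$, differentiating in $z$, and setting $z=0$. Contraction thus preserves stability.

The polynomial $G_{KK'}$ is obtained from $G_KG_{K'}$ by contracting, for every site $x$, the variable $w_x$ of $K$ with the variable $z_x$ of $K'$. Indeed, the two intermediate configurations agree at $x$ exactly when one of these two variables is present and the other is not. This proves the first claim.

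The vectors $\mathbf 1$ and $\delta_\xi$, and the diagonal matrices $e^{c\,\xi(x)}$, have polynomials that are products of stable linear factors. Let $E_{xy}$ be the matrix of the jump from $x$ to $y$. For $c>0$, the polynomial of $\mathrm{Id}+cE_{xy}$ is
$$(z_x+w_x)\Big(z_y+w_y+\frac c{1/z_x+1/w_x}\Big)\prod_{x'\ne x,y}(z_{x'}+w_{x'}).$$
Every factor has positive imaginary part, so this matrix is stable. By the Lie–Trotter formula, (2.4) is a limit of products of such matrices. Finally, $\psi$ is proportional to the limit of $e^{-rt}e^{tA}\delta_\eta$, for any $\eta\in\mathcal C_{L,N}$. ∎

**Proof of Lemma 2.6.** For a polynomial $G$ with nonnegative coefficients and a vector of exponents $m$, set
$$\operatorname{cap}_mG=\inf_{y>0}G(y)\prod_iy_i^{-m_i}.$$
For $G_{K_k}$, take as exponent of each variable the $q_k$-probability that it is present. Jensen's inequality gives $\operatorname{cap}G_{K_k}\ge e^{H(q_k;K_k)}$.

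The number $K_0\cdots K_n$ results from $\prod_kG_{K_k}$ by $nV$ contractions. By assumption, the two exponents in each contracted pair sum to $1$. It suffices to show that one contraction divides the capacity by at most $2$.

Fix positive values of the other variables. The polynomial $G_0+(G_1+G_2)t+G_3t^2$ is stable or zero, so $2\sqrt{G_0G_3}\le G_1+G_2$. Hence
$$\inf_{z,w>0}\frac{G(z,w)}{z^mw^{1-m}}\le\inf_{t>0}\frac{G(t,t)}t=G_1+G_2+2\sqrt{G_0G_3}\le2(G_1+G_2).$$
Taking the infimum over the other variables proves the claim. ∎

**Proof of Lemma 2.7.** A path is a family of non-colliding one-particle trajectories. Both its weight and $W^\tau$ factorize over these trajectories. Removing those that use one of the $b$ bonds leaves a path counted by $Z'$. If we drop the exclusion constraints involving the removed trajectories, we get $Z\le Z'\prod_x(1+\kappa_x)$. Here $\kappa_x$ is the total weight of the one-particle trajectories from $x$ that use one of these bonds.

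Mark such a jump, and sum over the past and the future of the trajectory. This gives
$$\sum_x\kappa_x\le2b\tau e^M\exp\big(\tau(M+2de^M)\big).\qquad∎$$

### 4.2 Proof of Proposition 2.2

Partition $\mathbb T_L$ into cubes of side $\ell$ and $O(\ell L^{d-1})$ leftover single sites. Let $Z^\tau_{\square,\ell}(\mu,a)$ be the analogue of $Z_L^\tau$ for the paths confined to one cube. Lemma 2.7, applied to the bonds between the parts, gives
$$V^{-1}\log Z_L^\tau=\ell^{-d}\log Z^\tau_{\square,\ell}+O(1/\ell)+O(\ell/L),$$
locally uniformly in $(\mu,a)$. Hence $F_\tau$ exists, and
$$\ell^{-d}\log Z^\tau_{\square,\ell}\longrightarrow F_\tau\quad\text{locally uniformly}.\tag{4.1}$$

The same partition applies to slowly varying fields. Suppose that the fields in Lemma 2.7 are uniformly within $o(1)$ of $\mu(x/L)$ and $u\cdot a(x/L)$, with $\mu,a$ continuous on $\mathbb T$. For fixed $\ell$, the contribution of a cube is continuous in the fields. Letting $L\to\infty$ and then $\ell\to\infty$, we obtain
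$$V^{-1}\log Z=\int_{\mathbb T}F_\tau(\mu(x),a(x))\,dx+o(1),\tag{4.2}$$
uniformly over compact families of $(\mu,a)$.

Now let $\mu,a$ be constant, and set $r_L^*=\max_N(r_{L,N}(a)+\mu N)$. The matrix $K$ in (2.4) has spectral radius $e^{\tau r_L^*}$, and its entries sum to $Z_L^\tau$. Thus $\tau r_L^*\le\log Z^\tau_L$.

Under the probability $K/Z_L^\tau$, all sites have the same mean occupation at both ends, by translation invariance and conservation of particles. Apply Lemma 2.6 to $\mathbf 1^{\mathsf T}K,K,\dots,K,K\mathbf 1$, each divided by $Z_L^\tau$ to define $q_k$. This yields $\log Z_L^{n\tau}\ge n\log Z_L^\tau-nV\log2$. Letting $n\to\infty$,
$$\tau r_L^*\le\log Z_L^\tau\le\tau r_L^*+V\log2.\tag{4.3}$$
Since $\tau$ is arbitrary, $r_L^*/V$ converges.

Let $Z_N(t)$ be the sum of the entries of $e^{tA_a}$ on $\mathcal C_{L,N}$. By Lemma 2.5, the polynomial $\sum_NZ_N(t)z^N$ is real-rooted, so its coefficients are log-concave. Therefore $r_{L,N}(a)=\lim_tt^{-1}\log Z_N(t)$ is concave in $N$. It is also convex in $a$, and even by reflection.

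Let $b_i(\xi)\le\min(N,V-N)$ be the number of jumps along $e_i$ available from $\xi$. The number available along $-e_i$ is the same. The row sum and the column sum of $A_a$ at $\xi$ thus both equal $2\sum_ib_i(\xi)\cosh a_i$. This bounds $r_{L,N}(a)$ from above. If $\phi$ is the positive eigenvector, the inequality $y\ge1+\log y$ gives
$$|\mathcal C_{L,N}|\,r_{L,N}(a)=\sum_{\xi,\eta}A_a(\xi,\eta)\frac{\phi(\eta)}{\phi(\xi)}\ge\sum_{\xi,\eta}A_a(\xi,\eta).$$
The logarithmic terms cancel because row and column sums agree. The mean of $b_i$ over $\mathcal C_{L,N}$ is $N(V-N)/(V-1)$.

The linear interpolations of $N/V\mapsto r_{L,N}(a)/V$ are concave, nonnegative, and bounded by $C\min(\rho,1-\rho)$. They are therefore uniformly Lipschitz. Any limit point $f$ satisfies $\max_\rho(\mu\rho+f(\rho))=\lim r_L^*/V$ for every $\mu$, which determines $f$. So $\Lambda$ exists. The row sum estimates give (2.2), and (4.3) gives (2.3) and the convexity of $F$. ∎

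### 4.3 Proofs of Theorem 2.3 and Corollary 2.4

For $d=1$, the Vandermonde eigenfunction of [Off26] is a positive eigenfunction of every $A_a$, and $r_{L,N}(a)=2\cosh(a)\sin(\pi N/L)/\sin(\pi/L)$. This gives the result, so we assume $d\ge2$.

Fix $\mu$, $a$ and $\beta>0$, and let $\tau\ge2$ be an integer. Let $\omega,\omega'$ be independent paths of duration $\tau$, with laws proportional to
$$e^{(\tau\mu+\beta)|\omega|+a\cdot D(\omega)}\,W^\tau(d\omega)\quad\text{and}\quad e^{(\tau\mu-\beta)|\omega'|+a\cdot D(\omega')}\,W^\tau(d\omega').$$
Let $\mathcal J$ be their total number of jumps. Both normalizing constants are at least $1$, because of the empty path. Bounding row sums gives
$$\mathbb E\mathcal J\le\log\mathbb E\,e^{\mathcal J}\le C_1V\tau,\tag{4.4}$$
where $C_1$ depends only on $\mu,a,\beta,d$.

*Step 1: strands.* Call $(x,s)$ a *discrepancy* if $\omega_s(x)\ne\omega_s'(x)$. Its *sign* is $\omega_s(x)-\omega_s'(x)$. With time drawn upwards, the discrepancies form vertical segments. A jump in either copy changes the status of both ends of its bond. It therefore links an endpoint of a segment at one site to an endpoint of a segment at the other.

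The connected components obtained in this way are called *strands*. Each is a loop, or an arc with both ends at times in $\{0,\tau\}$. Along a strand, the sign changes exactly when the direction of time is reversed.

Let $X$ be the number of *crossing* strands, those joining time $0$ to time $\tau$. The sign of such a strand is its sign at time $\tau$. An arc with both ends at time $\tau$ has opposite signs at its ends. Thus $|\omega|-|\omega'|$ is the sum of the signs of the crossing strands.

To *swap* a strand, reverse the signs of its segments and transfer each of its jumps to the other copy. This produces a valid pair of paths. For instance, let $\omega$ jump out of $x$. The state $(\omega(x),\omega'(x))$ changes either as $(1,0)\to(0,0)$ or as $(1,1)\to(0,1)$. After the swap, it changes as $(0,1)\to(0,0)$ or as $(1,1)\to(1,0)$, which is a jump of $\omega'$ out of $x$. The arrival site is treated in the same way.

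Swaps preserve $W^\tau\otimes W^\tau$, $|\omega|+|\omega'|$ and $D(\omega)+D(\omega')$. Hence, given the orbit of $(\omega,\omega')$ under all swaps, the signs of the crossing strands are independent. Each is positive with probability $p=e^\beta/(2\cosh\beta)$.

*Step 2: a local modification.* Let $L$ be a multiple of an integer $R\ge2$, with $L\ge3R$. Partition $\mathbb T_L$ into cubes $B$ of side $R$, and let $B^+$ be $B$ enlarged by one layer. Let $1/\varepsilon$ be an integer, and let $s\in\{\varepsilon,2\varepsilon,\dots,\tau-\varepsilon\}$.

Call $x$ an *exit* at time $s$ if $(x,s)$ is a discrepancy whose strand, followed upwards, reaches time $\tau$ without returning to time $s$. Consider two events:

- $\mathcal G(B,s)$: the cube $B$ contains two positive and two negative exits at time $s$, and no jump touches $B^+$ during $[s-\varepsilon,s]$.
- $\mathcal F(B,s)$: some strand with both ends at time $\tau$ has its lowest link in $B^+\times[s-\varepsilon,s]$.

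We claim that there is $n=n(R,d)$ such that
$$\mathbb P(\mathcal F(B,s))\ge\frac{\varepsilon^n}{n!}\,\mathbb P(\mathcal G(B,s)).\tag{4.5}$$

On $\mathcal G(B,s)$, look at the pair of configurations in $B^+$ at time $s$. Call a site *free* if it is not a discrepancy. One jump in one of the copies can slide a discrepancy to an adjacent free site. One jump can also annihilate two adjacent discrepancies of opposite signs.

If $B^+$ has no free site, it contains two adjacent discrepancies of opposite signs, and we annihilate them. In all cases, we now have a free site, and a positive exit $x\in B$ and a negative exit $y\in B$ that are untouched.

The set $B^+\setminus\{x,y\}$ is connected. Indeed, its outer layer is connected because $d\ge2$. Every other site has $2d\ge4$ straight paths to that layer, of which at most two are blocked. By sliding other discrepancies, we can therefore free any chosen site of $B^+\setminus\{x,y\}$ without moving $x$ or $y$. We use this repeatedly to slide $x$ along a shortest path in $B$ until it is adjacent to $y$. We then annihilate $x$ and $y$.

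Append the inverse jumps in reverse order. This gives a sequence of $k\le n(R,d)$ jumps in $B^+$ that returns to the initial state. Insert it in the window $[s-\varepsilon,s]$, reading time downwards from $s$. The two exits are now joined inside the window, and their strands above time $s$ are unchanged. So $\mathcal F(B,s)$ holds.

The insertion does not change the particle numbers or the displacements. The ordered times of the inserted jumps have measure $\varepsilon^k/k!\ge\varepsilon^n/n!$. The original pair is recovered by erasing all jumps that touch $B^+$ in the window. This proves (4.5).

At most $V/2$ strands have both ends at time $\tau$. Each contributes to at most $3^d$ events $\mathcal F(B,s)$. Hence
$$\sum_{B,s}\mathbb P(\mathcal G(B,s))\le3^d\,n!\,\varepsilon^{-n}\,V.\tag{4.6}$$

*Step 3: crossing strands are rare.* Fix $\delta>0$, choose $R$ with $3R^{-d}\le\delta/2$, and suppose that $\mathbb EX\ge\delta V$.

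For each $s$, the last visits of the crossing strands to time $s$ are $X$ distinct exits. Each carries the sign of its strand. At least $(X-3VR^{-d})R^{-d}$ cubes contain four or more of them. Summing over $s$, the expected number of such pairs $(B,s)$ is at least $\delta V\tau/(4R^d\varepsilon)$.

By (4.4), the expected number of pairs $(B,s)$ such that some jump touches $B^+$ during $[s-\varepsilon,s]$ is at most $2\cdot3^dC_1V\tau$. Choose $\varepsilon$ small, independently of $\tau$ and $L$, so that the first bound exceeds the second by $V\tau$.

The positions of these exits and of the jumps are invariant under swaps. By Step 1,
$$\sum_{B,s}\mathbb P(\mathcal G(B,s))\ge p^2(1-p)^2\,V\tau .$$
This contradicts (4.6) once $\tau$ exceeds a constant $\tau_0(\delta,\beta,\mu,a,d)$. For such $\tau$, and all large multiples $L$ of $R$, we conclude that
$$\mathbb E\big[|\omega|-|\omega'|\big]\le\mathbb EX<\delta V.$$

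*Step 4: conclusion.* We omit $a$ from the notation. By convexity of $\log Z^\tau_L$ in $\mu$,
$$\log Z_L^\tau(\mu+\beta/\tau)+\log Z_L^\tau(\mu-\beta/\tau)-2\log Z_L^\tau(\mu)\le\beta\,\mathbb E\big[|\omega|-|\omega'|\big]\le\beta\delta V .$$
Let $L\to\infty$ and use (2.3). The one-sided derivatives of $F$ satisfy
$$\beta\big(\partial_\mu^+F(\mu)-\partial_\mu^-F(\mu)\big)\le\tau\big(F(\mu+\beta/\tau)+F(\mu-\beta/\tau)-2F(\mu)\big)\le\beta\delta+2\log2 .$$
Divide by $\beta$, then let $\delta\to0$ and $\beta\to\infty$. The two derivatives coincide. ∎

**Proof of Corollary 2.4.** If $\rho\ne\rho'$, the midpoint of the segment lies in $(0,1)\times\mathbb R^d$. So $\mathcal L$ has a subgradient $(\mu,a)$ there. Since $\mathcal L$ is affine on the segment, this is also a subgradient at both ends. Hence $(\rho,j)$ and $(\rho',j')$ are both subgradients of $F$ at $(\mu,a)$, which contradicts Theorem 2.3. ∎

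## 5 Proofs of the results in Section 3

### 5.1 Proofs of Lemmas 3.1, 3.7 and 3.8

**Proof of Lemma 3.1.** Convexity is inherited from $\mathcal L_\alpha$. Along a sequence of trajectories with bounded action, the currents are uniformly integrable on each $[0,T]\times\mathbb T$, by superlinearity. A subsequence therefore converges weakly in $L^1$ on each such set, and (3.2) passes to the limit. The integral of a nonnegative convex lower semicontinuous function is weakly lower semicontinuous. This gives lower semicontinuity and attainment.

Suppose that $I_{\rho_0}$ is finite and affine between $\rho$ and $\rho'$, and let $j,j'$ be optimal currents. Then $\mathcal L$ is affine between $(\rho,j)$ and $(\rho',j')$ at almost every point. Corollary 2.4 gives $\rho=\rho'$. ∎

**Proof of Lemma 3.7.** Fix a small $\delta>0$, and set $\rho'=(\rho-\delta/2)/(1-\delta)$ and $j'=j/(1-\delta)$. The values of $(\rho',j')$ lie in a compact subset of $(0,1)\times\mathbb R^d$. We take $Q=(1-\delta)Q'+\delta Q''$. The measure $Q'$ carries the entropy, and $Q''$ corrects the means.

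*One cube.* For a value $(\rho',j')$ in this compact set, consider the function
$$(\nu,a)\longmapsto\ell^{-d}\log Z^\tau_{\square,\ell}(\nu,a)-\tau(\nu\rho'+a\cdot j').$$
It is smooth and strictly convex for $\ell\ge2$. By (4.1) and (2.3), it converges locally uniformly, as $\ell\to\infty$, to a function that is at least $\tau(F(\nu,a)-\nu\rho'-a\cdot j')$. By (2.2), the latter tends to $+\infty$ at infinity, uniformly in $(\rho',j')$.

For large $\ell$, the minimum is thus attained at a unique point. This point stays in a fixed compact set and depends continuously on $(\rho',j')$. The minimum is at least $-\tau\mathcal L(\rho',j')-o_\ell(1)$. The Gibbs measure on paths in the cube, with these parameters, satisfies
$$\mathbb E|\omega|=\ell^d\rho',\qquad\mathbb ED=\ell^d\tau j',\qquad\operatorname{Ent}\ge-\ell^d\big(\tau\mathcal L(\rho',j')+o_\ell(1)\big).$$

*The measure $Q'$.* Translate the partition of Section 4.2 by a uniform vector of $\mathbb T_L$. Leave the leftover sites empty. In each cube, use independently the above measure, with $(\rho',j')$ evaluated at a corner of the cube.

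Let $m'(x)=\mathbb E_{Q'}\omega_0(x)$, and let $J_i'(x)$ be the mean net number of jumps from $x$ to $x+e_i$. The translation averages over the position of $x$ within its cube. For fixed $\ell$, continuity of the parameters gives, uniformly,
$$m'(x)=\rho'(x/L)+o(1),\qquad J'(x)=\tau j'(x/L)+o(1).$$
By additivity and concavity of the entropy,
$$\operatorname{Ent}(Q')\ge-V\Big(\tau\int\mathcal L(\rho',j')+o_\ell(1)+o(1)\Big).$$

*The measure $Q''$.* We need the means
$$m''=\frac{m-(1-\delta)m'}\delta=\frac12+o(1),\qquad J''=\frac{J-(1-\delta)J'}\delta=o(1).$$
Start from independent occupation variables with means $m''$. Partition the bonds into $3d$ matchings, and choose one uniformly. Orient each of its bonds $(x,y)$ in the direction of $J''$, and let $|J''_{xy}|$ be the required current. If the jump from $x$ to $y$ is available, perform it with probability
$$\frac{3d\,|J''_{xy}|}{m''(x)(1-m''(y))}\le1,$$
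at a uniform time in $[0,1]$. The means are as required. The density of $Q''$ with respect to $W^\tau$ is at most $1$, so $\operatorname{Ent}(Q'')\ge0$.

*Conclusion.* Under $Q$, the initial mean is $m$ and the mean current is $J$. The final mean is therefore $m-\operatorname{div}J$. Particles move a bounded distance, so the term containing $\mu_L$ equals $\tau V\int\mu\rho+o(V)$. Moreover, $\operatorname{Ent}(Q)\ge(1-\delta)\operatorname{Ent}(Q')$. Let $L\to\infty$, then $\ell\to\infty$, then $\delta\to0$, and use the continuity of $\mathcal L$. ∎

**Proof of Lemma 3.8.** Odd–even transposition sort [Knu98, §5.3.4] realizes any permutation of a path with $L$ vertices in $L$ rounds of disjoint adjacent transpositions. It uses one transposition per inversion. A rotation by $v_i$ has at most $|v_i|L$ inversions.

Apply this to all lines in direction $1$, then to all lines in direction $2$, and so on. The configuration $\xi+v$ is reached in $dL$ rounds, with at most $\|v\|_1V$ transpositions. Each transposition is a jump or has no effect. Give each round a time interval of length $\varepsilon/d\le1$. The jumps of a round use disjoint bonds, so their times can be chosen freely in that interval. ∎

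### 5.2 Proof of Proposition 3.6

Let $\mu_L(s,x)$ be the average of $\mu(s/L,\cdot)$ over the cube attached to $x$. By (2.1), for every $T$ such that $\mu$ vanishes after time $T$,
$$\mathcal Z_L(\mu)=e^{-rLT}\int\exp\Big(\int_0^{LT}\sum_x\mu_L\,\omega_s\,ds\Big)\,\psi(\omega_{LT})\,W^{LT}_{\xi_L}(d\omega).\tag{5.1}$$
Recall that $r/V\to\Lambda(\alpha,0)$. We shall use the probability $q_\psi=\psi/\sum\psi$. It gives each site the mean occupation $N/V$, and
$$H(q_\psi;\psi)=\log\sum\psi\ge0 .$$

*An a priori bound.* Apply Lemma 2.6 to the row vector $\delta_{\xi_L}e^{LA}$, with the law of a uniform translate of $\xi_L$, and to $\psi$, with $q_\psi$. Lemma 3.8 gives $\psi(\xi_L)\ge e^{-CL^{d+1}}$. Hence $L^{-d-1}\log\mathcal Z_L(\mu)$ is bounded.

*Upper bound.* Let $\theta\in C^1([0,T]\times\mathbb T)$ vanish at time $T$, and set $\theta_L(s,x)=L\theta(s/L,x/L)$. Every path from $\xi_L$ satisfies
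$$0=\sum_x\theta_L(0,x)\xi_L(x)+\int_0^{LT}\sum_x\partial_s\theta_L\,\omega_s\,ds+\sum_{\text{jumps}}\big(\theta_L(s,x+u)-\theta_L(s,x)\big).$$
Add this to the exponent in (5.1), and bound $\psi$ by $1$. Cut the time interval into slabs of thickness $\tau$, and drop the requirement that consecutive slabs match. A last incomplete slab contributes $e^{O(V)}$. Apply (4.2) and (2.3) to each slab, and let $L\to\infty$, then $\tau\to\infty$. We get
$$\limsup_{L\to\infty}\frac{\log\mathcal Z_L(\mu)}{L^{d+1}}\le-T\Lambda(\alpha,0)+\langle\theta(0,\cdot),\rho_0\rangle+\int_0^T\!\!\int F(\mu+\partial_t\theta,\nabla\theta).\tag{5.2}$$

We minimize over $\theta$ by Fenchel–Rockafellar duality [Vil03, Theorem 1.9]. It states that $\inf(U+U')=\max_\sigma(-U^*(\sigma)-U'^*(-\sigma))$ for convex functions on a normed space, if $U$ is finite and continuous at a point where $U'$ is finite. We work on $C([0,T]\times\mathbb T;\mathbb R\times\mathbb R^d)$, with:

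- $U(\nu,a)=\iint F(\mu+\nu,a)$;
- $U'(\nu,a)=\langle\theta(0,\cdot),\rho_0\rangle$ if $(\nu,a)=(\partial_t\theta,\nabla\theta)$ for some $\theta$ as above, and $U'=+\infty$ otherwise.

Since $F$ is finite everywhere, $U^*(\sigma)$ is infinite unless the measure $\sigma$ has a density $(\rho,j)$. In that case it equals $\iint(\mathcal L(\rho,j)-\mu\rho)$, by [Roc71, Theorem 5]. Also, $U'^*(-\sigma)$ is $0$ if (3.2) holds for all such $\theta$, and $+\infty$ otherwise.

The infimum over $\theta$ of the right side of (5.2) is therefore
$$\Gamma_T=\max\int_0^T\!\!\int\big(\mu\rho-\mathcal L_\alpha(\rho,j)\big),$$
where the maximum is over the trajectories from $\rho_0$ on $[0,T]$. By the a priori bound, the maximizers have action bounded independently of $T$. As in Lemma 3.1, a subsequence converges to a trajectory on $[0,\infty)$ as $T\to\infty$. Since $\mathcal L_\alpha\ge0$, lower semicontinuity gives $\inf_T\Gamma_T\le\Gamma(\mu)$. This proves the upper bound, and shows that $\Gamma(\mu)$ is finite.

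*Lower bound.* Let $(\rho,j)$ be a trajectory from $\rho_0$ with finite action $I$, and fix $\varepsilon\in(0,1/2)$.

*Step 1: smoothing.* Let $\varphi_\varepsilon$ be a smooth probability density on $\mathbb T$, supported in the ball of radius $\varepsilon$, and set $\varphi=(1-\varepsilon)\varphi_\varepsilon+\varepsilon$. Extend $(\rho,j)$ by $(\rho_0,0)$ for negative times. Convolve it with $\varphi$ in space, and with a smooth probability density supported in $[\varepsilon,2\varepsilon]$ in time.

The result $(\tilde\rho,\tilde j)$ is smooth and solves the continuity equation. It satisfies
$$\tilde\rho(\varepsilon)=\rho_0*\varphi,\qquad\varepsilon\alpha\le\tilde\rho\le1-\varepsilon(1-\alpha).$$
By Jensen's inequality, its action is at most $I+2\varepsilon\max g$.

In particular, $\iint g(\tilde\rho)<\infty$. So $\tilde\rho(T)\to\alpha$ in $L^1$ along some sequence $T\to\infty$. The convergence is uniform, because the spatial derivatives are bounded. For such a $T$, solve $\Delta h=\tilde\rho(T)-\alpha$. On $[T,T+1]$, replace $\tilde\rho$ by the linear interpolation from $\tilde\rho(T)$ to $\alpha$, and $\tilde j$ by $\nabla h$.

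One has $\|\nabla h\|_\infty\le C\|\tilde\rho(T)-\alpha\|_\infty$, and $\mathcal L_\alpha$ is continuous and zero at $(\alpha,0)$. We can thus fix $T$, beyond the support of $\mu$, such that this last piece has action at most $\varepsilon$.

*Step 2: the initial layer.* Let $K_0$ be the row at $\xi_L$ of the matrix (2.4) on the time interval $[0,\varepsilon L]$, with fields $\mu_L$ and $a=0$. Let $q_0$ be the law of $\xi_L+v$, where the probability of $v$ is the integral of $\varphi$ over the cube attached to $v$. Then $\mathbb E\|v\|_1\le C\varepsilon L$ for large $L$. By Lemma 3.8,
$$H(q_0;K_0)\ge-C\varepsilon\log(1/\varepsilon)\,L^{d+1},$$
where $C$ depends only on $d$ and $\mu$. By (3.1), the mean occupations $m_0$ under $q_0$ satisfy $m_0(x)=\tilde\rho(\varepsilon,x/L)+o(1)$ uniformly.

*Step 3: the slabs.* Fix $\tau\ge1$. Set $s_k=\varepsilon L+k\tau$ for $0\le k\le n=\lfloor(T+1-\varepsilon)L/\tau\rfloor$, and define
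$$J_k^0(x)=\int_{s_k}^{s_{k+1}}\tilde j(s/L,x/L)\,ds,\qquad m_0^0=m_0,\qquad m_{k+1}^0=m_k^0-\operatorname{div}J_k^0 .$$
The continuity equation gives $m_k^0(x)=\tilde\rho(s_k/L,x/L)+o(1)$ uniformly. In particular, $f=m_n^0-N/V$ is $o(1)$ and has zero sum.

Averaging $f$ over one coordinate at a time and taking partial sums, we can write $f=\operatorname{div}Y$ with $\|Y\|_\infty\le2dL\|f\|_\infty=o(L)$. Set
$$J_k=J_k^0+Y/n,\qquad m_{k+1}=m_k-\operatorname{div}J_k .$$
These differ from $J_k^0$ and $m_{k+1}^0$ by $o(1)$, and now $m_n\equiv N/V$ exactly.

For $1\le k\le n$, let $K_k$ be the matrix (2.4) on $[s_{k-1},s_k]$, with fields $\mu_L$ and $a=0$. Apply Lemma 3.7 to $(m_{k-1},J_{k-1})$, taking for $j$ the time average of $\tilde j$ over the slab. Let $q_k$ be the resulting law of the endpoints. By (2.5) and convergence of Riemann sums,
$$\sum_{k=1}^nH(q_k;K_k)\ge L^{d+1}\Big(\int_\varepsilon^{T+1}\!\!\!\int\big(\mu\tilde\rho-\mathcal L(\tilde\rho,\tilde j)\big)-o(1)\Big).$$

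*Step 4: gluing.* Formula (5.1) reads $\mathcal Z_L(\mu)=e^{-rs_n}K_0K_1\cdots K_n\psi$. The mean occupations of $q_0,\dots,q_n,q_\psi$ match at every cut. Lemma 2.6 gives
$$\liminf_{L\to\infty}\frac{\log\mathcal Z_L(\mu)}{L^{d+1}}\ge\langle\mu,\tilde\rho\rangle-I-C\varepsilon\log(1/\varepsilon)-\frac{(T+1)\log2}\tau .$$
Let $\tau\to\infty$, then $\varepsilon\to0$. The right side tends to $\langle\mu,\rho\rangle-I$. Optimizing over the trajectory completes the proof. ∎

### 5.3 Proofs of Theorems 3.2, 3.3, 3.4 and Proposition 3.5

**Proof of Theorem 3.3.** Taking $\mu=0$ in Proposition 3.6 gives $L^{-d-1}\log\psi(\xi_L)\to\Gamma(0)=-S(\rho_0)$, which is finite.

Let $\rho_0^k\to\rho_0$ in $\mathcal M_\alpha$. Choose $L_k\uparrow\infty$ and configurations $\xi^k$ on $\mathbb T_{L_k}$ such that $\rho[\xi^k]$ is within $1/k$ of $\rho_0^k$, and $-L_k^{-d-1}\log\psi(\xi^k)$ is within $1/k$ of $S(\rho_0^k)$. These configurations satisfy (3.1), so $S(\rho_0^k)\to S(\rho_0)$. This proves point 2.

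The normalized logarithmic Laplace transform of $\rho_L$ converges to $\Gamma+S(\rho_0)$. By Lemma 3.1, the maximum defining $\Gamma(\mu)$ is attained at a unique $\rho^\mu$. For every direction $\nu$ and every $t\in\mathbb R$,
$$t\langle\nu,\rho^\mu\rangle\le\Gamma(\mu+t\nu)-\Gamma(\mu)\le t\langle\nu,\rho^{\mu+t\nu}\rangle .$$
By compactness and uniqueness, $\rho^{\mu+t\nu}\to\rho^\mu$ as $t\to0$. So $\Gamma$ is Gateaux differentiable.

We now use the Gärtner–Ellis theorem in the form [DZ98, Corollary 4.6.14]. On a locally convex Hausdorff space, an exponentially tight family whose limiting logarithmic Laplace transform is finite and Gateaux differentiable satisfies a large deviation principle, with the Legendre transform as rate function. Here $\mathcal X$ is compact. The Legendre transform is $I_{\rho_0}-S(\rho_0)$, because $I_{\rho_0}$ is convex and lower semicontinuous. ∎

**Proof of Theorem 3.2.** By Lemma 3.1, the rate function has a unique zero $\rho$. Hence $\rho_L\to\rho$ in probability in $\mathcal X$.

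For a Lipschitz function $\phi$ on $\mathbb T$ and $s\le t$,
$$|\langle\phi,\rho_L(t)-\rho_L(s)\rangle|\le C_\phi L^{-d-1}(\mathcal N_{Lt}-\mathcal N_{Ls}).$$
Moreover, $L^{-d-1}\mathcal N_{Lt}\to\Lambda(\alpha,0)t$ in probability, locally uniformly in $t$. The paths are therefore asymptotically equicontinuous, and the convergence to $\rho$ is locally uniform in time. Replacing $\mathcal N_{Lt}$ by $\lfloor\Lambda(\alpha,0)L^{d+1}t\rfloor$ changes the number of steps by $o(L^{d+1})$, which does not affect the limit. ∎

**Proof of Theorem 3.4.** The function $S$ is continuous on the compact set $\mathcal M_\alpha$, so it is bounded by some $M$. It vanishes only at $\alpha$. Indeed, zero action forces $\rho(t)=\alpha$ for almost every $t$, and then $\rho_0=\alpha$ by continuity.

Along a minimizer, $S(\rho(t))$ is the action remaining after time $t$. It is therefore nonincreasing. Since $\int_0^T\!\int g(\rho)\le M$, some $t\le T$ satisfies $\int g(\rho(t))\le M/T$. This $\rho(t)$ tends to $\alpha$ in $L^1$ as $T\to\infty$, uniformly in $\rho_0$. Thus $S(\rho(T))\le S(\rho(t))\to0$ uniformly, and compactness gives the first claim.

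For the second, take worst-case initial configurations, extract a subsequence satisfying (3.1), and apply Theorem 3.2. ∎

**Proof of Proposition 3.5.** Let $(\rho',j')$ be any trajectory from $\rho_0$. The subgradient inequality and (3.2) give
$$\int_0^T\!\!\int\mathcal L_\alpha(\rho',j')\ge\int_0^T\!\!\int\mathcal L_\alpha(\rho,j)+\langle\theta(T,\cdot),\rho'(T)-\rho(T)\rangle .$$
The two profiles have the same mass, so the last term is bounded by $C\|\nabla\theta(T)\|_\infty$. Letting $T\to\infty$ shows that $\rho$ minimizes $I_{\rho_0}$. ∎
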